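# A short proof of the asymptotics of the finite-temperature sine kernel determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu determined the asymptotics of the finite-temperature sine kernel determinant in four regimes, including a third-order transition governed by the Tracy–Widom law. His proof uses nonlinear steepest descent for matrix Riemann–Hilbert problems. We give a short proof in all four regimes that uses no Riemann–Hilbert problem. The no-gap and transition regimes follow from an estimate of one scalar integral along a horizontal line. The one-gap regime follows from the transition regime by a monotonicity argument. The proof improves the transition error from $O(s^{-1/6})$ to $O(s^{-2/3})$, enlarges the one-gap range, and corrects the error term in the Painlevé V regime.

## 1. Introduction

For $s\in\mathbb R$ let

$$\sigma(\lambda)=\frac1{1+e^{\lambda^2-s}},\qquad k(t)=\frac1{2\pi}\int_{\mathbb R}\sigma(\lambda)e^{-i\lambda t}\,d\lambda .$$

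Let $K$ be the operator on $L^2(0,2x)$ with kernel $k(t-r)$, and put

$$D(x,s)=\det(I-K),\qquad q(x,s)=\log D(x,s).$$

The operator $K$ is trace class and $0\le K\le\sigma(0)<1$, so $D>0$. After an affine change of variable, $D$ is the determinant of [Xu]: the probability that $(-x/\pi,x/\pi)$ contains no particle of the finite-temperature sine process. Define

$$a(s)=\frac1\pi\int_{\mathbb R}\sigma\,d\lambda,\qquad m(s)=\frac2\pi\int_{\mathbb R}\lambda^2\sigma\,d\lambda,\qquad c_0(s)=\frac12\int_{-\infty}^s a(\tau)^2\,d\tau .$$

Two classical determinants appear as limits. The first is the Airy kernel determinant $F(y)$ on $(y,\infty)$. By [TW],

$$\log F(y)=-\int_y^\infty(\tau-y)u(\tau)^2\,d\tau,$$

where $u$ is the Hastings–McLeod solution of $u''=\tau u+2u^3$. The second is the determinant $D_{\sin}(t)$ of the kernel $\frac{\sin(r-r')}{\pi(r-r')}$ on $(-t,t)$. By [JMMS], $\log D_{\sin}(t)=\int_0^t\nu(\tau)\,d\tau/\tau$, where $\nu(\tau)\sim-2\tau/\pi$ as $\tau\to0$ and $\nu$ solves the $\sigma$-form of Painlevé V,

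$$(\tau\nu'')^2+4(4\nu-4\tau\nu'-\nu'^2)(\nu-\tau\nu')=0 .$$

**Theorem.** Fix $M>0$ and $0<M_0<\pi^2/4$.

**(i) No-gap regime.** There is $c>0$ such that, as $x\to\infty$, uniformly for $-\infty<s\le M_0x^2$,
$$q(x,s)=-x\,m(s)+c_0(s)+O(e^{-cx^2}).$$

**(ii) One-gap regime.** As $s\to\infty$, uniformly for $0\le x\le\frac2\pi\sqrt s$,
$$q(x,s)=-\frac{sx^2}2+\frac{\pi^2x^4}{48}+O(s).$$

**(iii) Transition regime.** Define $y$ by $\frac{\pi x}{2\sqrt s}=1+\left(\frac\pi{4s}\right)^{2/3}y$. As $s\to\infty$, uniformly for $y\ge-M$,
$$q(x,s)=-x\,m(s)+c_0(s)+\log F(y)+O(s^{-2/3}e^{-2y}).$$

**(iv) Painlevé V regime.** As $s\to\infty$, uniformly for $0\le x\sqrt s\le M$,
$$q(x,s)=\log D_{\sin}(x\sqrt s)+O(xs^{-3/2}).$$
The exponent $3/2$ cannot be increased.

### Previous work

For fixed $s$, the two terms in (i) are given by the Kac–Akhiezer formula, and they appear in the work of Its, Izergin, Korepin and Slavnov [IIKS]. That paper also found partial differential equations for $q$, which Claeys and Tarricone [CT] rederived and generalized.

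The four asymptotic formulas are Theorems 1–4 of Xu [Xu]. His proof runs a Deift–Zhou analysis in each regime, using $g$-functions and Airy, Painlevé II and Painlevé V parametrices, and then integrates differential identities. To my knowledge it is the only previous proof. Del Vecchio Del Vecchio, Le Doussal and Schehr [DLS] recently recovered the terms of order $s^2$ by a non-rigorous Coulomb gas calculation.

### What is new

The main contribution is the proof, which rests on two observations.

First, the Borodin–Okounkov identity expresses $q+xm-c_0$ through a single function $h$. For the Fermi weight, $h$ is the Fourier integral of a Gaussian times a function that is analytic and bounded by $1$ in the upper half-plane. Shifting the line of integration gives (i) and (iii). The general idea of reaching $F$ through a scalar saddle point is familiar from the Plancherel measure [BOO, J].

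Second, the equations of [IIKS] can be written as

$$A_x=1-2bA,\qquad B_x=1+2bB,\qquad AB=x^2+2q_s .$$

Sign considerations alone then show that $q+sx^2/2$ changes by only $O(s)$ as $s$ increases from the critical curve with $x$ fixed. So (ii) needs no asymptotic analysis of its own.

The statements compare with [Xu] as follows.

- Part (i) is Theorem 1 of [Xu].
- Part (ii) contains Theorem 2, which assumes $0<M_2\le x/\sqrt s\le 2/\pi-M_1s^{-2/3}$.
- Part (iii) contains Theorem 3, which has error $O(s^{-1/6})$ and assumes $y=O(s^{2/3})$.
- Theorem 4 is stated with error $O(xs^{-2})$. That bound is false, as Section 6 shows. Part (iv) is the sharp corrected statement.

We use nothing from [Xu]. We also prove the Borodin–Okounkov identity and the differential equations in the form needed. The results of [TW] and [JMMS] serve only to identify the limits. The other inputs are standard properties of Fredholm determinants and the Helton–Howe–Pincus formula, stated in Section 3.

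## 2. Preliminaries

Subscripts $x,s,t,L$ on functions denote partial derivatives. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

**The symbol.** Put

$$V(\lambda)=-\log(1-\sigma(\lambda))=\log(1+e^{s-\lambda^2}),\qquad v(t)=\frac1{2\pi}\int_{\mathbb R}V(\lambda)e^{-i\lambda t}d\lambda .$$

The functions $k$ and $v$ are real, even Schwartz functions that depend smoothly on $s$. Since $\partial_sV=\sigma$ and $\partial_\lambda V=-2\lambda\sigma$,

$$v_s=k,\qquad tv=-2k_t,\qquad tk=-2k_{st}. \tag{1}$$

We have $a=2k(0)$ and, integrating by parts, $m=2v(0)$. Hence $m'=a$. The function $a$ is positive and strictly increasing.

By (1), the $s$-derivative of $\int_0^\infty tv^2\,dt$ is $-4\int_0^\infty kk_t\,dt=a^2/2$. The integral itself equals $-2\int_0^\infty vk_t\,dt$. This tends to $0$ as $s\to-\infty$ by Plancherel's theorem, because $0\le\sigma\le V\le e^{s-\lambda^2}$. Therefore

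$$\int_0^\infty t\,v(t)^2\,dt=c_0(s). \tag{2}$$

**Large $s$.** Let $E$ be a logistic random variable, so that $\mathbb P(E>r)=1/(1+e^r)$. It has mean $0$, variance $\pi^2/3$, and moments of all orders. For $s>0$ put $\rho=\sqrt{(1+E/s)_+}$. Then

$$\sigma(\sqrt s\,z)=\mathbb P(|z|<\rho),\qquad a(s)=\tfrac2\pi\sqrt s\;\mathbb E\rho . \tag{3}$$

For all real $r$ we have $|\sqrt{(1+r)_+}-1|\le|r|$ and $\sqrt{(1+r)_+}=1+\frac r2-\frac{r^2}8+O(|r|^3)$. Thus, as $s\to\infty$,

$$\mathbb E\rho=1-\frac{\pi^2}{24s^2}+O(s^{-3}),\qquad \mathbb E(\rho-1)^2=O(s^{-2}). \tag{4}$$

Using $m'=a$ and $c_0'=a^2/2$, we obtain

$$a=\frac2\pi\sqrt s-\frac\pi{12}s^{-3/2}+O(s^{-5/2}),\qquad m=\frac{4s^{3/2}}{3\pi}+O(1),\qquad c_0=\frac{s^2}{\pi^2}+O(\log s). \tag{5}$$

**Hankel operators.** Let $\Gamma[f]$ be the operator on $L^2(0,\infty)$ with kernel $f(r+r')$, and let $\Delta[f]=\det(I-\Gamma[f]^2)$. By the definition of the Airy kernel, $F(y)=\Delta[\operatorname{Ai}(y+\cdot)]$.

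Recall [S, Theorem 3.4] that

$$|\det(I-S)-\det(I-T)|\le\|S-T\|_1\,e^{1+\|S\|_1+\|T\|_1}. \tag{6}$$

A bound $|f(r)|\le Ne^{-r}$ on $(0,\infty)$ gives $\|\Gamma[f]\|_2\le N/2$. Since $\|ST\|_1\le\|S\|_2\|T\|_2$, it follows that

$$|f_1|,|f_2|\le Ne^{-r},\quad |f_1-f_2|\le\epsilon e^{-r}\quad\Longrightarrow\quad|\Delta[f_1]-\Delta[f_2]|\le\epsilon Ne^{1+N^2}. \tag{7}$$

## 3. An exact formula

Write $V=V_++V_-$, where $V_+(\lambda)=\int_0^\infty v(t)e^{i\lambda t}dt$ and $V_-(\lambda)=V_+(-\lambda)$. Define

$$h(t)=\frac1{2\pi}\int_{\mathbb R}\exp\big(i\lambda t+s-\lambda^2-2V_+(\lambda)\big)\,d\lambda . \tag{8}$$

**Proposition 1.** For all $x>0$ and $s\in\mathbb R$,
$$D(x,s)=e^{-xm(s)+c_0(s)}\,\Delta[h(2x+\cdot)].$$

This is the identity of Geronimo–Case [GC] and Borodin–Okounkov [BO], in the Wiener–Hopf form of Basor and Chen [BC], specialized to our symbol. For completeness we include the algebraic proof, following [BW, BC]. It uses three facts about bounded operators.

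**(a)** If $X+Y$ is trace class, then $\det(e^Ye^X)=e^{\operatorname{tr}(X+Y)}$. To see this, differentiate $e^{\tau Y}e^{\tau X}$ and its determinant in $\tau$.

**(b)** If $YX-XY$ is trace class, then $e^{-X}e^Ye^Xe^{-Y}-I$ is trace class and $\det(e^{-X}e^Ye^Xe^{-Y})=e^{\operatorname{tr}(YX-XY)}$. This is the Helton–Howe–Pincus formula [HH].

**(c)** Suppose $T$ is invertible, $T-I$ is trace class, $P$ is an orthogonal projection and $Q=I-P$. Then $\det(PTP)=\det T\,\det(QT^{-1}Q)$, where the compressions act on the ranges of $P$ and $Q$. To see this, take determinants in $TP+Q=T(P+T^{-1}Q)$.

*Proof of Proposition 1.* For $f(\lambda)=c+\int\check f(t)e^{i\lambda t}dt$ with $\check f\in L^1(\mathbb R)$, let $W(f)$ be $cI$ plus the operator on $L^2(0,\infty)$ with kernel $\check f(t-r)$. Splitting the convolution integral at $0$ gives

$$W(fg)=W(f)W(g)+\Gamma[\check f]\,\Gamma[\check g(-\,\cdot)]. \tag{9}$$

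The last term vanishes if $\check f$ is supported in $(-\infty,0]$ or if $\check g$ is supported in $[0,\infty)$. Put $X=-W(V_+)$ and $Y=-W(V_-)$. Then (9) gives

$$e^{\tau Y}e^{\tau'X}=W(e^{-\tau V_--\tau'V_+})\quad(\tau,\tau'\in\mathbb R),\qquad YX-XY=\Gamma[v]^2 .$$

By (b) and (2), the operator $T=e^{-X}e^Ye^Xe^{-Y}$ has determinant $e^{c_0}$.

Let $P$ be the projection onto $L^2(0,2x)$. The operators $X$ and $Y$ are triangular: $PX=PXP$ and $YP=PYP$. So, on $L^2(0,2x)$,

$$I-K=PW(e^{-V})P=Pe^XTe^YP=e^{PXP}\,(PTP)\,e^{PYP}.$$

The operator $P(X+Y)P=-PW(V)P$ is trace class, with trace $-2xv(0)=-xm$. Conjugating by $e^{PXP}$ and applying (a) and (c), we get

$$D=e^{-xm}\det(PTP)=e^{-xm+c_0}\det(QT^{-1}Q).$$

Let $f=e^{V_+-V_-}$, so that $1/f(\lambda)=f(-\lambda)$. By (9),

$$T^{-1}=(e^Ye^{-X})(e^{-Y}e^X)=W(f)W(1/f)=I-\Gamma[\check f]^2 .$$

Translating $(2x,\infty)$ to $(0,\infty)$ gives $\det(QT^{-1}Q)=\Delta[\check f(2x+\cdot)]$. Finally,

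$$f=e^Ve^{-2V_-}=e^{-2V_-}+e^{s-\lambda^2-2V_-}.$$

The first summand contributes nothing to $\check f$ on $(0,\infty)$. The second contributes $h$, after the substitution $\lambda\mapsto-\lambda$. ∎

## 4. The no-gap and transition regimes

For $\operatorname{Im}z>0$ let

$$\mathcal Cf(z)=\frac1{\pi i}\int_{\mathbb R}\frac{f(\zeta)}{\zeta-z}\,d\zeta .$$

For real $f$, the real part of $\mathcal Cf$ is the Poisson integral of $f$. In particular $f\ge0$ implies $\operatorname{Re}\mathcal Cf\ge0$.

We have $2V_+=\mathcal CV$. So $e^{-2V_+}$ is analytic and bounded by $1$ in the upper half-plane. It is continuous up to $\mathbb R$ because $v\in L^1$. The Gaussian factor therefore lets us move the contour in (8) to any horizontal line in the upper half-plane. The line $\operatorname{Im}\lambda=x$ gives

$$|h(2x+r)|\le e^{s-x^2-xr}. \tag{10}$$

For $s>0$ we can be more precise. Write

$$V(\sqrt s\,\zeta)=s(1-\zeta^2)_++\omega(\zeta),\qquad\omega(\zeta)=\log\big(1+e^{-s|1-\zeta^2|}\big).$$

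Since $0\le\omega(\zeta)\le e^{-s|1-|\zeta||}$, we have $\int\omega\le4/s$. Hence

$$\operatorname{Re}\mathcal C\omega(z)\ge0,\qquad|\mathcal C\omega(z)|\le\frac4{\pi s\operatorname{Im}z}. \tag{11}$$

Define

$$\psi(z)=1-z^2+\frac{4i}\pi z-\mathcal C\big[(1-\zeta^2)_+\big](z)=\frac{2i}\pi\Big(z-(1-z^2)\operatorname{artanh}z\Big). \tag{12}$$

The second equality follows from $1-\zeta^2=(1-z^2)-(\zeta-z)(\zeta+z)$ and $\int_{-1}^1\frac{d\zeta}{\zeta-z}=i\pi-2\operatorname{artanh}z$, with the principal branch. Substituting $\lambda=\sqrt s\,z$ in (8) gives, for every $\eta>0$,

$$h(t)=\frac{\sqrt s}{2\pi}\int_{\mathbb R+i\eta}\exp\Big(i\sqrt s\,z\big(t-\tfrac4\pi\sqrt s\big)+s\psi(z)-\mathcal C\omega(z)\Big)\,dz . \tag{13}$$

**Lemma 2.** There is a constant $C$ such that, for $z=\xi+i\eta$ with $\xi\in\mathbb R$ and $0<\eta\le1$,

$$\Big|\psi(z)-\frac{4i}{3\pi}z^3\Big|\le C|z|^5,\qquad\operatorname{Re}\psi(z)\le\eta^3-\frac{\eta\xi^2}{30}.$$

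*Proof.* The first bound follows from Taylor's formula when $|z|\le\frac12$, and from $\psi(z)=O(|z|^2)$ when $|z|\ge\frac12$.

For the second, suppose first that $|\xi|\ge2$. The first expression in (12) gives

$$\operatorname{Re}\psi\le1-\xi^2+\eta^2-\tfrac4\pi\eta\le1-\xi^2\le-\xi^2/2 .$$

Now suppose $|\xi|\le2$. We have

$$\psi'(z)=\frac{4i}\pi\,z\operatorname{artanh}z=\frac{4i}\pi\int_0^1\frac{z^2\,d\tau}{1-\tau^2z^2}.$$

Consequently

$$\psi(i\eta)=\frac4\pi\int_0^\eta r\arctan r\,dr\le\eta^3,\qquad\partial_\xi\operatorname{Re}\psi=-\frac{8\xi\eta}\pi\int_0^1\frac{d\tau}{|1-\tau^2z^2|^2}.$$

Here $|1-\tau^2z^2|\le6$. Integrating from $0$ to $\xi$ gives $\operatorname{Re}\psi\le\eta^3-\eta\xi^2/(9\pi)$, and $9\pi<30$. ∎

**Proof of (i).** By Proposition 1 and (7) with $f_2=0$, it suffices to show that $|h(2x+r)|\le Ce^{-cx^2}e^{-r}$ for all $r\ge0$ and large $x$. If $s\le x^2/2$, this follows from (10).

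If $x^2/2\le s\le M_0x^2$, then $2x-\frac4\pi\sqrt s\ge\delta\sqrt s$, where $\delta=2M_0^{-1/2}-4/\pi>0$. Fix $\eta\in(0,1]$ with $\eta^2\le\delta/2$. By (13), (11) and Lemma 2,

$$|h(2x+r)|\le e^{-\eta\sqrt s(\delta\sqrt s+r)+s\eta^3}\,\frac{\sqrt s}{2\pi}\int_{\mathbb R}e^{-s\eta\xi^2/30}d\xi\le\frac2{\sqrt\eta}\,e^{-\delta\eta s/2}\,e^{-\eta\sqrt s\,r}.$$

Since $s\ge x^2/2$, this is the required bound. ∎

**Proof of (iii).** Put $\gamma=(\pi/(4s))^{1/3}$ and $\kappa=\gamma\sqrt s$, so that $y=\kappa(2x-\frac4\pi\sqrt s)$. We may assume $\gamma\le1$. By a dilation,

$$\Delta[h(2x+\cdot)]=\Delta[f],\qquad f(r)=\kappa^{-1}h(2x+r/\kappa).$$

Take $\eta=\gamma$ and $z=\gamma w$ in (13), and compare with the Airy integral:

$$f(r)=\frac1{2\pi}\int_{\mathbb R+i}e^{iw(y+r)}e^{\Phi(w)}dw,\qquad\operatorname{Ai}(y+r)=\frac1{2\pi}\int_{\mathbb R+i}e^{iw(y+r)}e^{iw^3/3}dw,$$

where $\Phi(w)=s\psi(\gamma w)-\mathcal C\omega(\gamma w)$.

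Let $w=\xi+i$. Since $s\gamma^3=\pi/4$, Lemma 2 and (11) give

$$|\Phi(w)-iw^3/3|\le C\gamma^2|w|^5,\qquad\operatorname{Re}\Phi(w)\le1-\xi^2/40 .$$

Also $\operatorname{Re}(iw^3/3)=\frac13-\xi^2$. The inequality $|e^{p}-e^{p'}|\le|p-p'|\max(|e^p|,|e^{p'}|)$ now yields

$$|e^{\Phi(w)}-e^{iw^3/3}|\le C\gamma^2|w|^5e^{-\xi^2/40}.$$

On the contour $|e^{iw(y+r)}|=e^{-y-r}$. Integrating in $\xi$, we get

$$|f(r)|,\ |\operatorname{Ai}(y+r)|\le Ce^{-y}e^{-r},\qquad|f(r)-\operatorname{Ai}(y+r)|\le C\gamma^2e^{-y}e^{-r}.$$

By (7), $\Delta[f]=F(y)+O(\gamma^2e^{-2y})$ uniformly for $y\ge-M$. Since $F(y)\ge F(-M)>0$, we may take logarithms, and Proposition 1 gives (iii). ∎

## 5. The one-gap regime

Put
$$G(x,s)=q(x,s)+\frac{sx^2}2 .$$

The next lemma is a form of the equations of [IIKS]. Its first identity goes back to Gaudin (see [Me, Appendix A.16]). We derive both identities by differentiating the resolvent equation.

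**Lemma 3.** There is a smooth real function $b$ on $[0,\infty)\times\mathbb R$ such that

$$q_{xx}=-b^2,\qquad b_{xs}=-2b\,G_{xs},\qquad b(0,s)=-q_x(0,s)=a(s).$$

*Proof.* Let $L=2x$, and let $g(t)=g(t;L,s)$ be the solution of

$$g(t)=k(t)+\int_0^Lk(t-r)g(r)\,dr . \tag{14}$$

The right side defines $g$ for all real $t$. Rescaling $(0,L)$ to $(0,1)$ shows that $g$ is smooth in $(t,L,s)$ for $L\ge0$. Put

$$g^*(t)=g(L-t),\qquad\alpha=g(0),\qquad\beta=g(L).$$

Since $k$ is even, $(I-K)g^*=k(\cdot-L)$. Thus $g^*=R(\cdot,L)$, where $R$ is the kernel of $(I-K)^{-1}K$. The standard formula $\partial_L\log\det(I-K)=-R(L,L)$ gives $q_x=-2\alpha$.

Differentiating (14) in $L$ gives $(I-K)g_L=\beta k(\cdot-L)$, so $g_L=\beta g^*$. Hence

$$\alpha_L=\beta^2,\qquad\beta_L=g_t(L)+\alpha\beta . \tag{15}$$

Next apply $2\partial_s\partial_t$ to (14) and use $2k_{st}=-tk$ from (1):

$$2g_{st}(t)=-tk(t)-\int_0^L(t-r)k(t-r)g(r)\,dr+2\int_0^Lk_t(t-r)g_s(r)\,dr .$$

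Add $t$ times (14), and integrate the last term by parts. The result is

$$(I-K)(2g_{st}+tg)=2\alpha_sk-2\beta_sk(\cdot-L).$$

Therefore $2g_{st}+tg=2\alpha_sg-2\beta_sg^*$. At $t=L$ this reads

$$g_{st}(L)=-x\beta+\alpha_s\beta-\alpha\beta_s .$$

Together with (15), it gives

$$\beta_{Ls}=g_{st}(L)+\alpha_s\beta+\alpha\beta_s=-\beta(x-2\alpha_s)=-\beta\,G_{xs}.$$

Set $b=2\beta$ and use $\partial_x=2\partial_L$. The initial values hold because $\alpha=\beta=k(0)=a/2$ when $L=0$. ∎

The following proposition is the key step.

**Proposition 4.** If $0<x\le a(s_0)$ and $s\ge s_0$, then

$$-2\sqrt{x\,m(s)}\ \le\ G(x,s)-G(x,s_0)\ \le\ 0 .$$

*Proof.* Besides Lemma 3, we need only the following consequence of (i):

$$\lim_{x\to\infty}q(x,s)/x=-m(s)\quad\text{for each fixed }s. \tag{16}$$

Put $A=G_{xs}+b_s$ and $B=G_{xs}-b_s$. Lemma 3 gives $G_{xxs}=1-2bb_s$, and hence

$$A_x=1-2bA,\qquad B_x=1+2bB,\qquad A(0,s)=0 .$$

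So $Ae^{2\int_0^xb}$ and $Be^{-2\int_0^xb}$ are strictly increasing in $x$. In particular, $A>0$ for $x>0$, and once $B$ is positive it stays positive as $x$ increases.

Moreover $(AB)_x=A+B=2G_{xs}$, and both $AB$ and $G_s$ vanish at $x=0$. Thus

$$AB=2G_s=x^2+2q_s .$$

*Lower bound.* We have

$$\partial_s\Big(G(x,s)+\int_0^xb(\xi,s)\,d\xi\Big)=\int_0^xA(\xi,s)\,d\xi\ge0 . \tag{17}$$

Since $q_{xx}=-b^2$, the function $q$ is concave in $x$. So (16) gives $q_x\ge-m$, and therefore

$$\int_0^xb^2\,d\xi=q_x(0,s)-q_x(x,s)\le m(s).$$

By Cauchy–Schwarz, $|\int_0^xb\,d\xi|\le\sqrt{x\,m(s)}$. Integrating (17) from $s_0$ to $s$ and using $m(s_0)\le m(s)$ gives the lower bound.

*Upper bound.* Since $a$ is increasing, it suffices to prove that

$$G_s(x_1,s_1)>0\quad\Longrightarrow\quad x_1>a(s_1).$$

Assume $G_s(x_1,s_1)>0$. By continuity, $G_s(x_1,s)>0$ for $s$ in some interval $[s_1,s_2]$ with $s_2>s_1$. For these $s$, both $A$ and $B$ are positive at $x_1$, and hence on $[x_1,\infty)$. On that half-line,

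$$\partial_x\sqrt{AB}=\frac{A+B}{2\sqrt{AB}}\ge1 .$$

It follows that $x^2+2q_s\ge(x-x_1)^2$, and so $q_s\ge-xx_1$, for all $x\ge x_1$. Integrate over $[s_1,s_2]$, divide by $x$, and let $x\to\infty$. By (16),

$$x_1(s_2-s_1)\ge m(s_2)-m(s_1)=\int_{s_1}^{s_2}a(s)\,ds>a(s_1)(s_2-s_1).$$

Hence $x_1>a(s_1)$. ∎

**Proof of (ii).** We must show that $G=\pi^2x^4/48+O(s)$. Fix a large $s_*$ and let $s\ge s_*$. By (5), $0<\frac2\pi\sqrt s-a(s)=O(s^{-3/2})$.

Suppose first that $a(s)\le x\le\frac2\pi\sqrt s$. Then $y$ is bounded, so (iii) and (5) give

$$G=-xm+c_0+\frac{sx^2}2+O(1)=\Big(-\frac83+1+2\Big)\frac{s^2}{\pi^2}+O(s)=\frac{\pi^2x^4}{48}+O(s). \tag{18}$$

Next suppose $a(s_*)\le x\le a(s)$. Then $x=a(s_0)$ for some $s_0\in[s_*,s]$. By Proposition 4 and (18) at the point $(x,s_0)$,

$$G(x,s)=\frac{\pi^2x^4}{48}+O(s_0)+O\big(\sqrt{x\,m(s)}\big).$$

Both errors are $O(s)$, because $x=O(s^{1/2})$ and $m(s)=O(s^{3/2})$.

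Finally suppose $0\le x\le a(s_*)$. By Lemma 3, $q$ decreases in $x$. The previous case then gives $0\ge q(x,s)\ge q(a(s_*),s)\ge-Cs$. So every term in (ii) is $O(s)$. ∎

## 6. The Painlevé V regime

**Proof of (iv).** Let $t=x\sqrt s\le M$. On $L^2(-t,t)$, let $\Pi(z)$ be the rank-one operator with kernel $e^{iz(r-r')}$, and put

$$S(p)=\frac1{2\pi}\int_{-p}^p\Pi(z)\,dz .$$

Then $D_{\sin}(t)=\det(I-S(1))$. By (3) and an affine change of variable, $D(x,s)=\det(I-\mathbb E\,S(\rho))$.

We have $\|\Pi(z)\|_1=2t$ and $\|\Pi'(z)\|_1\le4t^2$. Hence $\|S'(p)\|_1\le t$ and $\|S''(p)\|_1\le2t^2$. Taylor's formula and (4) give

$$\|\mathbb E\,S(\rho)-S(1)\|_1\le t\,|\mathbb E\rho-1|+t^2\,\mathbb E(\rho-1)^2=O(ts^{-2})=O(xs^{-3/2}).$$

The function $D_{\sin}$ is continuous and positive on $[0,M]$, and $\|S(1)\|_1=2t/\pi$ is bounded. The estimate in (iv) now follows from (6).

For sharpness, fix $s$ and let $x\downarrow0$. Since $q_x(0,s)=-a(s)$ and $\log D_{\sin}(t)\sim-2t/\pi$, formula (5) gives

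$$\lim_{x\downarrow0}\frac{q(x,s)-\log D_{\sin}(x\sqrt s)}x=\frac2\pi\sqrt s-a(s)=\frac\pi{12}s^{-3/2}+O(s^{-5/2}).$$

So if $x=x(s)$ tends to $0$ fast enough as $s\to\infty$, the error in (iv) is asymptotic to $\frac\pi{12}xs^{-3/2}$. In particular it is not $O(xs^{-2})$. ∎

The discrepancy with [Xu, Theorem 4] comes from a factor $\sqrt s$ that is dropped from the error term there when the rescaling $\lambda\mapsto\sqrt s\,\lambda$ is undone.
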